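\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Arithmetic progressions of zeros]{Fej\'er kernels and arithmetic progressions of zeros of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11M26, 11M06; Secondary: 11L07, 42A05}
\keywords{Riemann zeta-function, arithmetic progressions of zeros, nonnegative trigonometric polynomials, exponent pairs.}

\begin{abstract}
We prove that if $\zeta(\frac12+ind)=0$ for $1\leq n\leq N$, then $N\ll d^{300/409+\epsilon}$.
This improves van Frankenhuijsen's bound $N<13d$ by a power of $d$.
We also reduce his exponent on every other vertical line in the critical strip.
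The proof combines the positivity of the Fej\'er kernel with a large values estimate for the phase factor in the functional equation, and with a bound for product sets of rational numbers.
\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

Write $s=\sigma+it$, and let $\zeta(s)$ be the Riemann zeta-function.
The positive ordinates of its nontrivial zeros are believed to be linearly independent over the rationals.
In particular, if $d>0$ is an ordinate, then none of $2d$, $3d$, \ldots\ should be.
As this seems far out of reach, one asks how large $N$ can be when
\begin{equation}\label{eqnAP}
\zeta(\sigma+id)=\zeta(\sigma+2id)=\cdots=\zeta(\sigma+Nid)=0.
\end{equation}
By the functional equation, we may suppose that $\frac12\leq\sigma<1$.

Putnam \cite{Putnam} showed in 1954 that such a progression on the critical line must terminate, and Lapidus and van Frankenhuijsen \cite{LvF} extended this to a large class of Dirichlet series.
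In 2005, van Frankenhuijsen \cite{vF} proved that \eqref{eqnAP} implies
\begin{equation}\label{eqnVF}
N<13d \quad\text{if }\sigma=\tfrac12,
\qquad
N<d^{1/\sigma-1+o(1)} \quad\text{in general};
\end{equation}
see also \cite{vF2}.
Martin and Ng \cite{MN} treated Dirichlet $L$-functions and progressions with an arbitrary starting point.
They showed that $\gg X/\log X$ of the first $X$ terms are not zeros, and they bounded the first such term by a larger power of the common difference.
Li and Radziwi\l\l\ \cite{LR} proved that $\zeta(s)$ is nonzero at asymptotically at least one third of the points of any fixed progression on the critical line.
To our knowledge, \eqref{eqnVF} remains the best bound for the length of \eqref{eqnAP}.

There is a simple reason for the exponent $1$ on the critical line.
At height $T=Nd$, a single Dirichlet polynomial needs about $T$ terms to approximate $\zeta(s)$.
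Its coefficients then have sum about $\sqrt T$, and an average over $N$ points detects the first term only when $N$ exceeds $\sqrt T$, that is, when $N$ exceeds $d$.
We show that this threshold can be passed.

\begin{thm}\label{thmMain}
Let $\epsilon>0$.
If $d\geq d_0(\epsilon)$ and $\frac12\leq\sigma\leq1$, then there is a positive integer
\[
n\leq d^{300/409+\epsilon}
\]
for which $\re\zeta(\sigma+ind)>\frac12$.
\end{thm}

Off the critical line we obtain a power saving over \eqref{eqnVF} for every $\sigma$.

\begin{thm}\label{thmOff}
Let $\epsilon>0$ and $\frac12<\sigma<1$, and set
\[
\vartheta(\sigma)=
\begin{cases}
\dfrac{4(1-\sigma)}{7\sigma-1}, & \frac12<\sigma<\frac7{10},\\[2ex]
\dfrac{13(1-\sigma)}{97\sigma-55}, & \frac7{10}\leq\sigma<1.
\end{cases}
\]
If $d\geq d_0(\sigma,\epsilon)$, then there is a positive integer $n\leq d^{\vartheta(\sigma)+\epsilon}$ for which $\re\zeta(\sigma+ind)>\frac12$.
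\end{thm}

Table~\ref{tableExp} compares these exponents with those in \eqref{eqnVF}.
Both theorems are unconditional.
They fall well short of the conjecture that $N\leq1$ in \eqref{eqnAP}.
The recently announced zero-free half-plane $\sigma>7/8$ \cite{OAI} would exclude \eqref{eqnAP} on those lines, but it says nothing about the others, and we do not use it.

\begin{table}[t]
\centering
\caption{Exponents of $d$ in the bound for $N$, rounded up.}\label{tableExp}
\begin{tabular}{lcccccc}
$\sigma$ & $0.5$ & $0.55$ & $0.6$ & $0.7$ & $0.75$ & $0.8$\\
\hline
van Frankenhuijsen \cite{vF} & $1$ & $0.819$ & $0.667$ & $0.429$ & $0.334$ & $0.250$\\
Theorems~\ref{thmMain} and~\ref{thmOff} & $0.734$ & $0.632$ & $0.500$ & $0.303$ & $0.184$ & $0.116$\\
\hline
\end{tabular}
\end{table}

In Section~\ref{secPositivity} we apply positivity to a short initial part of the Dirichlet series, and convert the remainder into a double exponential sum.
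Section~\ref{secError} bounds this sum in terms of the near coincidences among its frequencies, and Section~\ref{secCounting} counts those coincidences.
The theorems are proved in Section~\ref{secResults}, and Section~\ref{secApplications} records their consequences for zeros.

Throughout, $e(x)=e^{2\pi ix}$, $\norm{x}$ is the distance from $x$ to the nearest integer, and $\tau$ is the divisor function.
Until Section~\ref{secApplications} we take $d$ large, and put
\[
a=\frac{d}{2\pi},\qquad L=\log d.
\]
The letter $\eta$ denotes a small positive constant, on which implied constants may depend.

\section{The positivity method}\label{secPositivity}

Weighting the points $\sigma+ind$ by the coefficients of a nonnegative trigonometric polynomial is an idea that goes back to de la Vall\'ee Poussin.
Positivity of the Dirichlet coefficients also underlies \cite{LvF} and \cite{vF}.
We use the Fej\'er kernel
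\[
F_N(x)=\sum_{\abs{n}<N}\Bigl(1-\frac{\abs n}{N}\Bigr)e(nx)=\frac{\sin^2\pi Nx}{N\sin^2\pi x},
\]
and the weights $w_n=\frac2N(1-\frac nN)$ for $1\leq n\leq N$.
These weights are nonnegative, and their sum is less than $1$.

For $x>0$ let
\[
\omega(x)=\frac1{2\pi i}\int_{(2)}x^{-z}e^{z^2}\frac{dz}{z}
=\frac1{2\sqrt\pi}\int_{\log x}^\infty e^{-u^2/4}\,du.
\]
Then $0<\omega(x)<1$, $\omega(x)=1+O(x)$, and $\omega(x)\ll x^{-2}$.
Given $\frac12\leq\sigma\leq1$ and $M\geq2$, define
\[
A(t)=\sum_{m=1}^\infty\frac{\omega(m/M)}{m^{\sigma+it}},
\qquad
E=\sum_{n=1}^Nw_n\bigl(\zeta(\sigma+ind)-A(nd)\bigr).
\]

\begin{lem}\label{lemPositive}
We have
\[
\sum_{n=1}^Nw_n\re\zeta(\sigma+ind)\geq1-\abs{E}-O\Bigl(\frac{M^{1-\sigma}\log M}{N}+\frac1M\Bigr).
\]
\end{lem}

\begin{proof}
Since $F_N\geq0$, we may discard every term except $m=1$ to obtain
\[
A(0)+N\sum_{n=1}^Nw_n\re A(nd)
=\sum_{m=1}^\infty\frac{\omega(m/M)}{m^\sigma}F_N(a\log m)\geq N\omega(1/M).
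\]
The lemma follows, as $A(0)\ll M^{1-\sigma}\log M$.
\end{proof}

To prove either theorem, it therefore suffices to choose $M$ so that $E$ and the $O$-term tend to $0$ as $d\to\infty$.

Suppose that $t\geq d$ and $M\leq d^{O(1)}$.
Write $A(t)$ as the integral of $\zeta(s+z)M^ze^{z^2}/(2\pi iz)$ over $\re z=2$, move the contour to $\re z=-c$, and replace $z$ by $-z$.
The pole at $z=0$ contributes $\zeta(s)$, and the pole at $z=1-s$ contributes $O(Me^{-t^2})$.
Thus, for any $c>0$,
\begin{equation}\label{eqnContour}
\zeta(s)-A(t)=\frac1{2\pi i}\int_{(c)}\zeta(s-z)M^{-z}e^{z^2}\frac{dz}z+O(1/d).
\end{equation}

We now insert the functional equation, as in the reflection method of Huxley, Jutila and Ramachandra.
For $R\geq1$, put
\begin{equation}\label{eqnChirp}
c_n=e(-an\log n),\qquad \alpha_m=a\bigl(1+\log(m/a)\bigr),
\end{equation}
and
\[
S(X)=\sup\,\Bigl\lvert\sum_{m\leq R}b_m\sum_{n\leq X'}c_ne(n\alpha_m)\Bigr\rvert,
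\]
where the supremum is over $X'\leq X$ and over complex numbers $b_m$ with $\abs{b_m}\leq m^{-1/2}$.

\begin{lem}\label{lemReflect}
Suppose that $N\leq d$, that $2\leq M\leq d^2$, and that $R=Nd^{1+\eta}/M$ satisfies $1\leq R\leq a$.
Then, uniformly for $\frac12\leq\sigma\leq1$,
\[
E\ll\frac{L^3}{N}\max_{1\leq X\leq N}\Bigl(\frac{R}{aX}\Bigr)^{\sigma-1/2}S(X)+d^{-1/3}.
\]
\end{lem}

\begin{proof}
In \eqref{eqnContour} take $t=nd$ and $c=2/\eta$, and write
\[
\zeta(s-z)=\chi(s-z)\sum_{m=1}^\infty m^{s-z-1},
\]
where $\chi$ is the usual factor in the functional equation.
On this line $\chi(s-z)\ll(t+\abs{z})^{1/2-\sigma+c}$.
Hence the terms with $m>R$ contribute
\[
\ll t^{1/2-\sigma+c}M^{-c}R^{\sigma-c}\ll R\Bigl(\frac{t}{MR}\Bigr)^c\ll\frac1d.
\]

For the terms with $m\leq R$, truncate the integral at $\abs{\im z}=L$, and move it to the segment $\mathcal C$ given by $\re z=1/L$ and $\abs{\im z}\leq L$.
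Because of the factor $e^{z^2}$, this costs $O(1/d)$.
On $\mathcal C$, Stirling's formula gives
\[
\chi(s-z)\,m^{it}=e^{\pi i/4}(an)^{1/2-\sigma+z}\,c_ne(n\alpha_m)\bigl(1+O(L^2/d)\bigr).
\]
Also $(an/M)^z\ll1$ on $\mathcal C$, and $\int_{\mathcal C}\abs{e^{z^2}/z}\,\abs{dz}\ll L$.
The error in Stirling's formula therefore contributes $\ll L^3a^{1/2-\sigma}R^\sigma/d\ll d^{-1/3}$.
It follows that
\[
E\ll L\max_{z\in\mathcal C}\Bigl\lvert\sum_{n\leq N}w_n(an)^{1/2-\sigma}\Bigl(\frac{an}M\Bigr)^z c_n\sum_{m\leq R}m^{\sigma-1-z}e(n\alpha_m)\Bigr\rvert+d^{-1/3}.
\]
Here $m^{\sigma-1-z}=R^{\sigma-1/2}b_m$ with $\abs{b_m}\leq m^{-1/2}$.
Divide the sum over $n$ into $O(L)$ ranges $X/2<n\leq X$.
On each of these, the weight $w_n(an)^{1/2-\sigma}(an/M)^z$ has maximum modulus and total variation $\ll LN^{-1}(aX)^{1/2-\sigma}$.
Partial summation completes the proof.
\end{proof}

\section{Analyzing the exponential sum}\label{secError}

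One may bound $S(X)$ by estimating the inner sum separately for each $m$, and we do this for Theorem~\ref{thmOff}.
On the critical line it is better to show that the inner sum can be large at only a few frequencies.
The next lemma does so by a second use of the Fej\'er kernel.
It is a variant of van der Corput's differencing inequality, and its first step is the one used by Gallagher \cite{Gal} for the large sieve.

\begin{lem}\label{lemLarge}
Let $H\leq N$ and $X\leq N$ be positive integers.
Let $c_1,\ldots,c_X$ be complex numbers of modulus $1$ such that
\[
\Bigl\lvert\sum_{n\in I}c_{n+h}\overline{c_n}\Bigr\rvert\leq\Delta
\]
for $1\leq h<H$ and every interval $I\subset[1,X-h]$.
Given finitely many real numbers $\alpha_m$ and complex numbers $b_m$, put
\[
B=\sum_m\abs{b_m},\qquad Q=\sum_{\norm{\alpha_m-\alpha_{m'}}\leq1/N}\abs{b_mb_{m'}}.
\]
Then
\[
\sum_mb_m\sum_{n\leq X}c_ne(n\alpha_m)\ll\frac{BN}{\sqrt H}+\Delta\sqrt{QH}.
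\]
\end{lem}

\begin{proof}
Let
\[
C(x)=\sum_{n\leq X}c_ne(nx),\qquad
D(x)=\abs{C(x)}^2+\Bigl\lvert\frac{C'(x)}{2\pi N}\Bigr\rvert^2.
\]
The Fourier coefficients of $D$ satisfy $\widehat D(0)\leq2N$ and, by partial summation, $\widehat D(h)\ll\Delta$ for $0<\abs h<H$.

Partition $\mathbb R/\mathbb Z$ into half-open arcs $J_1,\ldots,J_N$ of length $1/N$, and set
\[
V_j=\sup_{x\in J_j}\abs{C(x)},\qquad W_j=\sum_{\alpha_m\in J_j}\abs{b_m}.
\]
The sum to be estimated is at most $\sum_jV_jW_j$ in absolute value, and we have $\sum_jW_j=B$ and $\sum_jW_j^2\leq Q$.
Moreover,
\begin{equation}\label{eqnSobolev}
V_j^2\leq N\int_{J_j}\abs{C}^2+2\int_{J_j}\abs{CC'}\ll N\int_{J_j}D.
\end{equation}

Fix $V>0$, and let $K$ be the number of $j$ with $V_j\geq V$.
Partition $\mathbb R/\mathbb Z$ again, now into $H$ equal half-open arcs.
At most $2K$ of these meet the $K$ arcs just counted.
Let $\Phi$ be the set of their midpoints, and put
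\[
P(x)=\frac1H\sum_{\varphi\in\Phi}F_H(x-\varphi).
\]
The same expression with all $H$ midpoints is identically $1$, so $0\leq P\leq1$.
Consequently
\[
\int_0^1P^2\leq\int_0^1P\leq\frac{2K}H,
\qquad
\sum_{\abs h<H}\abs{\widehat P(h)}\leq\Bigl(2H\int_0^1P^2\Bigr)^{1/2}\leq2\sqrt K.
\]
Since $F_H(x)\geq4H/\pi^2$ for $\abs x\leq1/(2H)$, we have $P\geq4/\pi^2$ on each of the $K$ arcs.
Summing \eqref{eqnSobolev} over these arcs gives
\[
KV^2\ll N\int_0^1PD\ll\frac{KN^2}{H}+N\Delta\sqrt K.
\]
Let $V_0$ be a sufficiently large absolute multiple of $N/\sqrt H$.
For $V\geq V_0$ the first term on the right may be absorbed, and so $\sqrt K\ll N\Delta/V^2$.
By the Cauchy--Schwarz inequality,
\[
\sum_{V\leq V_j<2V}V_jW_j\leq2V\sqrt{KQ}\ll\frac{N\Delta\sqrt Q}{V}.
\]
The sum of this over $V=V_0,2V_0,4V_0,\ldots$ is $O(\Delta\sqrt{QH})$.
The arcs with $V_j<V_0$ contribute at most $BV_0$.
\end{proof}

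To bound $\Delta$ we use Bourgain's theorem \cite{Bourgain} that $(k,l)=(\frac{13}{84}+\delta,\frac{55}{84}+\delta)$ is an exponent pair for every $\delta>0$.
We need the following case of the definition \cite[Ch.~3]{GK}.
There are an integer $p_0$ and a constant $\delta_0>0$, depending on the pair, with this property.
If $y>0$, and $g$ is a smooth real function on an interval $I\subset[X,2X]$ with
\begin{equation}\label{eqnClass}
\Bigl\lvert\frac{g^{(p+1)}(x)}{(-1)^pp!\,y\,x^{-1-p}}-1\Bigr\rvert<\delta_0
\qquad(x\in I,\ 0\leq p<p_0),
\end{equation}
then
\begin{equation}\label{eqnPair}
\sum_{n\in I}e(g(n))\ll(y/X)^kX^l+X/y.
\end{equation}

\begin{lem}\label{lemDelta}
Suppose that $H^2\leq N\leq a$.
For the sequence $c_n$ in \eqref{eqnChirp}, the hypothesis of Lemma~\ref{lemLarge} holds with
\[
\Delta\ll d^\eta(aH)^{13/84}N^{1/2}.
\]
\end{lem}

\begin{proof}
We have $c_{n+h}\overline{c_n}=e(-g(n))$, where $g(x)=a(x+h)\log(x+h)-ax\log x$.
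Since
\[
g^{(p+1)}(x)=(-1)^pp!\,a\int_0^h\frac{du}{(x+u)^{p+1}},
\]
condition \eqref{eqnClass} holds with $y=ah$ once $X$ exceeds a suitable constant multiple of $h$.
The smaller values of $n$ contribute $O(H)$.
Applying \eqref{eqnPair} on dyadic ranges, we find that the others contribute $\ll(aH)^kN^{1/2}+N/a$.
Now take $\delta=\eta/2$.
\end{proof}

\section{Counting near coincidences}\label{secCounting}

It remains to bound $Q$ for the frequencies in \eqref{eqnChirp}, for which $\alpha_m-\alpha_{m'}=a\log(m/m')$.
We know nothing about the Diophantine nature of $a$.
However, the fractions $r$ with $\norm{a\log r}$ small are nearly closed under multiplication, and those of large height are easy to count.

The following lemma is due to Bourgain, Konyagin and Shparlinski \cite{BKS}; see also Cilleruelo \cite{Cil}.
We include a proof for convenience.

\begin{lem}\label{lemProduct}
Let $\mathcal A$ and $\mathcal B$ be nonempty sets of positive rationals whose numerators and denominators are at most $Z$.
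For every $\epsilon>0$, the product set satisfies $\abs{\mathcal A\mathcal B}\gg_\epsilon Z^{-\epsilon}\abs{\mathcal A}\abs{\mathcal B}$.
\end{lem}

\begin{proof}
Put $\delta=\epsilon/4$.
We may suppose that $Z$ is large, and we write all fractions in lowest terms.
Let $\mathcal A_{f,g}$ be the set of $u/v\in\mathcal A$ with $f\mid u$ and $g\mid v$.
Choose $f$ and $g$ to maximize $(fg)^\delta\abs{\mathcal A_{f,g}}$, and put $\mathcal A'=(g/f)\mathcal A_{f,g}$.
Maximality gives
\[
\abs{\mathcal A'}\geq Z^{-2\delta}\abs{\mathcal A},
\qquad
\abs{\mathcal A'_{f',g'}}\leq(f'g')^{-\delta}\abs{\mathcal A'}\quad(f',g'\geq1).
\]

Call a pair $(u/v,u'/v')\in\mathcal A'\times\mathcal B$ good if
\[
\gcd(uu',vv')=\gcd(u,v')\gcd(v,u')\leq Z^\delta.
\]
For fixed $u'/v'$, the number of pairs that are not good is at most
\[
\tau(u')\tau(v')Z^{-\delta^2}\abs{\mathcal A'}\leq\tfrac12\abs{\mathcal A'}.
\]
A given fraction $p/q$ is the product of at most $\sum_{h\leq Z^\delta}\tau(ph)\tau(qh)\ll Z^{2\delta}$ good pairs.
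Hence $\abs{\mathcal A\mathcal B}\geq\abs{\mathcal A'\mathcal B}\gg Z^{-4\delta}\abs{\mathcal A}\abs{\mathcal B}$.
\end{proof}

\begin{lem}\label{lemQ}
Suppose that $N\leq a$ and $1\leq R\leq a^{1/6}N^{5/24}$.
Then
\[
\sum_{\substack{m,m'\leq R\\ \norm{a\log(m/m')}\leq1/N}}\frac1{\sqrt{mm'}}\ll d^\eta a^{1/6}N^{-1/8}.
\]
\end{lem}

\begin{proof}
Put $G=a^{1/6}N^{-1/8}$.
For $1\leq U,V\leq R$, let $\mathcal F$ be the set of reduced fractions $u/v$ with
\[
U\leq u<2U,\qquad V\leq v<2V,\qquad \norm{a\log(u/v)}\leq1/N,
\]
and let $Y=\sqrt{UV}$.
On removing the greatest common divisor of $m$ and $m'$ and dividing into dyadic ranges, we see that the sum is $\ll L^3\max_{U,V}\abs{\mathcal F}/Y$.

Let $3\leq j\leq24$, and consider the $j$-fold product set $\mathcal F^{(j)}$.
Its elements have the form $p/q$ with $p<(2U)^j$ and $q<(2V)^j$, so their logarithms are at least $(2Y)^{-2j}$ apart.
These logarithms lie in an interval of length $O(1)$, and each is within $j/(aN)$ of a multiple of $1/a$.
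Therefore
\[
\abs{\mathcal F^{(j)}}\ll a\Bigl(1+\frac{Y^{2j}}{aN}\Bigr)=a+\frac{Y^{2j}}N.
\]
Repeated use of Lemma~\ref{lemProduct} gives $\abs{\mathcal F^{(j)}}\gg d^{-\eta}\abs{\mathcal F}^j$, and so
\begin{equation}\label{eqnFj}
\frac{\abs{\mathcal F}}Y\ll d^{\eta/3}\Bigl(\frac{a^{1/j}}Y+\frac{Y}{N^{1/j}}\Bigr).
\end{equation}

Choose the least $j\geq3$ with $a^{1/j}\leq YG$.
As $N\leq a$, we have $a^{1/24}\leq G$, so $j\leq24$.
We claim that $Y\leq N^{1/j}G$.
If $j=3$, this follows from $Y\leq R$ and the hypothesis on $R$.
If $j>3$, observe that
\[
a^{1/i}N^{-1/(i+1)}=(a/N)^{1/i}N^{1/(i(i+1))}
\]
is nonincreasing in $i$, and equals $G^2$ when $i=3$.
The minimality of $j$ then gives $YG<a^{1/(j-1)}\leq G^2N^{1/j}$, as claimed.
Thus \eqref{eqnFj} is $O(d^{\eta/3}G)$, and the lemma follows.
\end{proof}

\section{Results}\label{secResults}

In both proofs we may suppose that $\epsilon\leq1/100$, and we take $\eta=\epsilon/10$.

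\begin{proof}[Proof of Theorem~\ref{thmMain}]
Select
\[
N=\lfloor d^{300/409+\epsilon}\rfloor,\qquad
M=N^2d^{-\eta},\qquad
R=\frac{d^{1+2\eta}}N,\qquad
H=\lceil Rd^\eta\rceil.
\]
For large $d$ we have $d^{0.73}<N<d^{0.75}$ and $d^{0.25}<R\leq H<d^{0.27}$, while $a^{1/6}N^{5/24}>d^{0.31}$.
The hypotheses of Lemmas~\ref{lemReflect}, \ref{lemLarge}, \ref{lemDelta} and~\ref{lemQ} are therefore satisfied.
Since $M^{1-\sigma}\leq\sqrt M$, the $O$-term in Lemma~\ref{lemPositive} is $O(Ld^{-\eta/2})$.

Apply Lemma~\ref{lemLarge} with $B\leq2\sqrt R$, and with $\Delta$ and $Q$ bounded by Lemmas~\ref{lemDelta} and~\ref{lemQ}.
This yields
\begin{align*}
S(N)&\ll N\sqrt{R/H}+d^{3\eta/2}(aH)^{13/84}N^{1/2}\cdot a^{1/12}N^{-1/16}\cdot H^{1/2}\\
&\ll Nd^{-\eta/2}+d^{300/336+4\eta}N^{-73/336},
\end{align*}
where we used $H\ll d^{1+3\eta}/N$.
As $N^{409/336}\gg d^{300/336+\epsilon}$, the last term is $O(Nd^{4\eta-\epsilon})$.
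Thus $S(N)\ll Nd^{-\eta/2}$.

Now $R\leq a$ and $S$ is nondecreasing, so Lemma~\ref{lemReflect} gives $E\ll L^3d^{-\eta/2}$.
By Lemma~\ref{lemPositive},
\[
\sum_{n=1}^Nw_n\re\zeta(\sigma+ind)\geq1-O(L^3d^{-\eta/2}),
\]
uniformly for $\frac12\leq\sigma\leq1$.
The weights are nonnegative with sum less than $1$, so $\re\zeta(\sigma+ind)>\frac12$ for some $n\leq N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmOff}]
Here implied constants may depend on $\sigma$.
Select
\[
N=\lfloor d^{\vartheta(\sigma)+\epsilon}\rfloor,\qquad M=(Nd^{-\eta})^{1/(1-\sigma)}.
\]
Then $N\leq a$, and the $O$-term in Lemma~\ref{lemPositive} tends to $0$.
It remains to show that $E\to0$.

Suppose first that $\sigma<\frac7{10}$.
Then $M\leq d^2$, and $R=Nd^{1+\eta}/M$ lies between $d^{0.15}$ and $d^{0.35}$, so Lemma~\ref{lemReflect} applies.
Van der Corput's third derivative test \cite[Thm.~5.11]{Titch} states that
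\[
\sum_{n\in I}e(f(n))\ll X\lambda^{1/6}+X^{1/2}\lambda^{-1/6}
\]
when $X\geq1$ and $\abs{f'''}\asymp\lambda$ on an interval $I$ of length at most $X$.
We use it on dyadic ranges with $f(x)=-ax\log x+\alpha_mx$, for which $f'''(x)=a/x^2$.
This gives $S(X)\ll R^{1/2}a^{1/6}X^{2/3}$ for $1\leq X\leq N$.
The resulting bound in Lemma~\ref{lemReflect} is largest at $X=N$, so
\[
E\ll L^3d^{2/3+\eta}N^{1/6}M^{-\sigma}+d^{-1/3}.
\]
By the choice of $M$ and $N$,
\[
d^{2/3+\eta}N^{1/6}M^{-\sigma}
=d^{\frac23+\frac{\eta}{1-\sigma}}N^{-\frac{7\sigma-1}{6(1-\sigma)}}
\ll d^{(\eta-5\epsilon/12)/(1-\sigma)}.
\]
Hence $E\to0$.

Now suppose that $\sigma\geq\frac7{10}$.
Take $c=\sigma-\frac12$ in \eqref{eqnContour}, and use Bourgain's bound $\zeta(\frac12+it)\ll(2+\abs t)^{13/84+\eta}$ from \cite{Bourgain}.
This gives $E\ll M^{1/2-\sigma}(Nd)^{13/84+\eta}+1/d$.
The first term is
\[
\ll d^{\frac{13}{84}+\frac{(3/2-\sigma)\eta}{1-\sigma}}N^{-\frac{97\sigma-55}{84(1-\sigma)}}
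\ll d^{(0.8\eta-0.15\epsilon)/(1-\sigma)},
\]
and again $E\to0$.
\end{proof}

\subsection{Limits of the method}

On the critical line, Lemma~\ref{lemPositive} requires $M<N^2$, so the reflected sum has at least about $d/N$ terms.
Suppose that the sums $\sum_{n\leq X}c_ne(nx)$ were known to be $O(N^{1/2}d^\epsilon)$, uniformly for real $x$ and $X\leq N$.
Lemma~\ref{lemReflect} would then replace $300/409$ by $1/2$.
We cannot prove such an estimate, and an exponent below $1/2$ appears to need a different idea.

Lemma~\ref{lemPositive} also needs nonnegative Dirichlet coefficients, and a progression whose extension meets the real axis.
Our results therefore do not improve those of \cite{MN} for shifted progressions or for Dirichlet $L$-functions.

\section{Applications}\label{secApplications}

We first state the bound for progressions of zeros.
In terms of the height $T$ of the last zero, \eqref{eqnVF} gives $N\ll T^{1/2}$ on the critical line.
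The exponent below is $300/709=0.4231\ldots$\,.

\begin{cor}\label{corLength}
Let $\epsilon>0$, $d>0$ and $0<\sigma<1$.
If \eqref{eqnAP} holds with $N\geq1$, and $T=Nd$, then
\[
N\ll_\epsilon d^{300/409+\epsilon}
\qquad\text{and}\qquad
N\ll_\epsilon T^{300/709+\epsilon}.
\]
\end{cor}

\begin{proof}
We may suppose that $\sigma\geq\frac12$.
For $d\geq d_0(\epsilon)$ the first bound follows from Theorem~\ref{thmMain}.
Otherwise $14<d<d_0(\epsilon)$, since $d$ is the ordinate of a zero.
Applying the theorem with $\lceil d_0(\epsilon)\rceil d$ in place of $d$ then gives $N\ll_\epsilon1$.
The second bound follows on substituting $d=T/N$.
\end{proof}

Theorem~\ref{thmMain} also gives a count of nonzero values.
For fixed $d$ this is much weaker than the result of \cite{LR}, but it is uniform in $d$, and it applies when the number of terms is smaller than $d$.

\begin{cor}\label{corCount}
Let $\epsilon>0$ and $\kappa=300/409+\epsilon$.
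If $d\geq d_0(\epsilon)$ and $X\geq d^\kappa$, then
\[
\#\bigl\{1\leq n\leq X:\re\zeta(\tfrac12+ind)>\tfrac12\bigr\}
\gg_\epsilon X^{-\epsilon}\Bigl(\frac X{d^\kappa}\Bigr)^{1/(1+\kappa)}.
\]
\end{cor}

\begin{proof}
For each positive integer $j\leq(X/d^\kappa)^{1/(1+\kappa)}$, apply Theorem~\ref{thmMain} with $jd$ in place of $d$.
This produces a multiple $n$ of $j$ with $n\leq j(jd)^\kappa\leq X$ and $\re\zeta(\frac12+ind)>\frac12$.
A given $n$ arises from at most $\tau(n)\ll_\epsilon X^\epsilon$ values of $j$.
\end{proof}

\end{document}
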